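# Large global strong solutions for compressible two-component mixture flow with no-slip walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piasecki, Shibata and Zatorska proved global well-posedness of the compressible Navier–Stokes–Maxwell–Stefan system for two ideal gases, for data close in a strong norm to a constant state in which both species are present. We replace this hypothesis by the condition $E_0\le\varepsilon(1+\nu)$. Here $E_0$ is the relative energy, $\nu$ is the second (bulk) viscosity, and $\varepsilon$ depends on a bound for the data but not on $\nu$. In three dimensions we add a Leray-type condition on the initial velocity. Either species may vanish on open sets. In particular, in two dimensions every $W^{1,q}\times H^1$ datum without vacuum gives a unique global strong solution once $\nu$ is large. The solution converges exponentially to equilibrium.

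## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded connected $C^3$ domain. Let $m_1\ne m_2$, $\mu$ and $\nu$ be positive constants. We study the system of [1]:

$$
\begin{gathered}
\partial_t\rho_1+\operatorname{div}(\rho_1u)=\operatorname{div}J,\qquad
\partial_t\rho_2+\operatorname{div}(\rho_2u)=-\operatorname{div}J,\\
\rho\dot u-Lu+\nabla P=0,\qquad u|_{\partial\Omega}=0,\quad J\cdot n|_{\partial\Omega}=0.
\end{gathered}\tag{1}
$$

Here $\rho=\rho_1+\rho_2$, $\dot f=f_t+u\cdot\nabla f$, and

$$
L=\mu\Delta+\nu\nabla\operatorname{div},\qquad
P=\frac{\rho_1}{m_1}+\frac{\rho_2}{m_2},\qquad
J=\frac1{P\rho}\Big(\frac{\rho_2\nabla\rho_1}{m_1}-\frac{\rho_1\nabla\rho_2}{m_2}\Big).
$$

We write $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$ for the norms of $L^r(\Omega)$ and $W^{k,r}(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. The mean of $f$ is $\bar f$. The means $\bar\rho_i$ and $\bar P$ are conserved. Put

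$$
m=\max\Big(\frac{m_1}{m_2},\frac{m_2}{m_1}\Big),\qquad
\mathcal Q(u)=\mu\|\nabla u\|^2+\nu\|\operatorname{div}u\|^2 .
$$

With $\phi(a|b)=a\log(a/b)-a+b$ and $\phi(0|0)=0$, the relative energy is

$$
E=\int_\Omega\Big(\frac12\rho|u|^2+\sum_i\frac{\phi(\rho_i|\bar\rho_i)}{m_i}\Big),\qquad E_0=E(0).
$$

### 1.1 Known results

Let $h=m_2^{-1}\log\rho_2-m_1^{-1}\log\rho_1$, and let $p,r<\infty$ satisfy $2/p+3/r<1$. Call the data **regular** if the $\rho_{i0}\in W^{1,r}$ are strictly positive on $\overline\Omega$, if $u_0,h_0\in B^{2-2/p}_{r,p}$, and if $u_0=0$ and $\partial_nh_0=0$ on $\partial\Omega$. Call a solution on $[0,T]$ **regular** if $\rho_i>0$ and

$$
\rho\in C([0,T];W^{1,r}),\qquad u,h\in\mathbb E_{p,r}:=W^{1,p}(0,T;L^r)\cap L^p(0,T;W^{2,r}).
$$

**Theorem A** ([1, Theorem 1], in Eulerian coordinates). *Regular data have a unique regular solution on some interval $[0,T]$. For fixed domain and coefficients, $T$ depends only on bounds for the above norms of the data and on positive lower bounds for the $\rho_{i0}$.*

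The global result [1, Theorem 2] gives an exponentially decaying solution for regular data such that

$$
\sum_i\|\rho_{i0}-\rho_{i*}\|_{1,r}+\|(u_0,h_0-h_*)\|_{B^{2-2/p}_{r,p}}
$$

is small, where $\rho_{1*},\rho_{2*}>0$ are constants. To my knowledge this is still the best global strong result for (1) in a bounded domain. The closest other results are the following.

- Giovangigli [2] treats small perturbations of equilibrium in the whole space.
- For any number of strictly positive species, local well-posedness is proved in [3] and by Bothe and Druet [4]. The latter also obtain existence near equilibrium on any prescribed finite time interval.
- Global weak solutions are known for modified constitutive laws [5, 6].
- Bothe [7] recently obtained global strong solutions for several isobaric and Darcy Maxwell–Stefan systems. These models have no Navier–Stokes momentum equation.
- For a single fluid, large bulk viscosity yields large global solutions in the whole space and on the torus (Danchin and Mucha [8]), and in planar domains with slip conditions (Lei and Xiong [9]). With no-slip walls, the general-domain results I know require small data or small energy, as in Fan and Li [10].

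### 1.2 The new result

Fix $q\in(N,4]$. The upper bound excludes no data, because $\Omega$ is bounded. A **strong solution** satisfies (1) almost everywhere, has $\rho_i\ge0$, and on each finite time interval satisfies

$$
\begin{gathered}
\rho,\rho^{-1}\in L^\infty W^{1,q},\qquad \rho_i\in L^\infty H^1\cap H^1L^2,\qquad J\in L^2H^1,\\
u\in L^\infty H^1_0\cap L^2H^2\cap H^1L^2,\qquad \sqrt t\,\nabla u_t\in L^2L^2,\qquad \nabla u\in L^1L^\infty .
\end{gathered}\tag{2}
$$

In each symbol the first space refers to time.

**Theorem 1.** *There is $c_0=c_0(\Omega,m_1,m_2)>0$ with the following property. For every $M\ge1$ there are $\varepsilon,\beta>0$, depending only on $\Omega,q,m_1,m_2,\mu,M$, such that the following holds for every $\nu>0$. Suppose that $u_0\in H^1_0$,*

$$
\rho_{i0}\ge0,\qquad M^{-1}\le\rho_0\le M,\qquad
\|\rho_0\|_{1,q}+\|\rho_{10}\|_{1,2}+\|u_0\|_{1,2}\le M, \tag{H1}
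$$

$$
E_0\le\varepsilon(1+\nu). \tag{H2}
$$

*If $N=3$, suppose also that*

$$
\mathcal Q(u_0)\le M,\qquad \|\rho_0\|_\infty^4\|u_0\|^2\mathcal Q(u_0)\le c_0\mu^5. \tag{H3}
$$

*Then (1) has a unique global strong solution. It satisfies*

$$
\rho_-:=\frac{\min\rho_0}{2m}\le\rho\le2m\max\rho_0=:\rho_+,
$$

$$
\|\rho-\bar\rho\|_{1,q}+\sum_i\|\rho_i-\bar\rho_i\|_{1,2}+\|u\|_{1,2}\le C'e^{-\beta t/(1+\nu)}. \tag{3}
$$

*The constant $C'$ depends on the same quantities as $\varepsilon$ and on a bound for $\mathcal Q(u_0)$. If the data are regular with $r\ge q$, the solution is regular on every finite interval.*

**Corollary 2.** *Assume (H1), with $M$ arbitrary. The conclusions of Theorem 1 hold in each of the following cases.*

1. *$N=2$ and $\nu$ is sufficiently large.*
2. *$N=3$, $\operatorname{div}u_0=0$, $\|\rho_0\|_\infty^2\|u_0\|\,\|\nabla u_0\|\le\sqrt{c_0}\,\mu^2$, and $\nu$ is sufficiently large.*
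3. *$N\in\{2,3\}$, $\mu$ and $\nu$ are arbitrary, and $\|u_0\|+\sum_i\|\rho_{i0}-\bar\rho_{i0}\|$ is sufficiently small in terms of $M$ and the coefficients.*

*Proof.* Condition (H1) bounds $E_0$, which gives cases 1 and 2. For case 3, Jensen's inequality and $\log(1+x^2)\le x$ give $\int\phi(f|\bar f)\le|\Omega|^{1/2}\|f-\bar f\|$. When $N=3$, enlarge $M$ so that $\mathcal Q(u_0)\le M$. ∎

Cases 1 and 2 allow arbitrarily large variations of density and composition. Case 2 includes mixtures initially at rest. Case 3 covers the small data of [1, Theorem 2], but needs smallness only in $L^2$. It allows $H^1$ compositions with pure regions of either gas, and it imposes no compatibility condition on the flux.

We do not treat vacuum or more than two species. Decay is measured in the norms of (3), rather than in the weighted maximal regularity norms of [1].

### 1.3 Method

We replace $h$ by a variable that stays regular when a species vanishes. It is a variant of Druet's parametrisation [6]. We split the velocity as in Sun, Wang and Zhang [11], in the spirit of Hoff's effective flux and time-weighted estimates [12]. Energy decay uses a Bogovskii corrector, as in [13]. The use of large $\nu$ comes from [8].

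To handle no-slip walls and cross-diffusion uniformly in $\nu$, we use a weight with the two time scales $1$ and $\nu$, and a Beale–Kato–Majda-type bound for the Stokes problem. The estimates depend only polynomially on $\|\nabla\rho\|_q$, and we show that this norm is at most $\exp(C\sqrt{\log\nu})$ for large $\nu$.

## 2. Preliminaries

### 2.1 A nondegenerate composition variable

Write

$$
\rho_1=zs^{m_1},\qquad \rho_2=(1-z)s^{m_2},\qquad z\in[0,1],\quad s>0 .
$$

Given $(\rho_1,\rho_2)$, the number $s$ is the unique root of $\rho_1s^{-m_1}+\rho_2s^{-m_2}=1$. Given $(\rho,z)$, it is the unique root of $zs^{m_1}+(1-z)s^{m_2}=\rho$. By the implicit function theorem, $(\rho,z)\mapsto(\rho_1,\rho_2)$ is a diffeomorphism from $(0,\infty)\times[0,1]$ onto $[0,\infty)^2\setminus\{0\}$, smooth up to the boundary.

Write $\rho_1=R(\rho,z)$, $P=P(\rho,z)$ and $\Sigma=m_1\rho_1+m_2\rho_2$. From $d\rho=(s^{m_1}-s^{m_2})dz+\Sigma\,d\log s$ we get

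$$
R_\rho=\frac{m_1\rho_1}{\Sigma},\qquad P_\rho=\frac\rho\Sigma,\qquad
a:=R_z=\frac{s^{m_1+m_2}(m_1z+m_2(1-z))}{\Sigma}.
$$

The terms containing $\nabla s$ cancel in $J$. Hence

$$
J=\kappa\nabla z,\qquad a\dot z+b\operatorname{div}u=\operatorname{div}J, \tag{4}
$$

where

$$
\kappa=\frac{s^{m_1+m_2}}{P\rho}\Big(\frac{1-z}{m_1}+\frac z{m_2}\Big),\qquad b=\frac{(m_2-m_1)\rho_1\rho_2}{\Sigma}.
$$

The functions $a$, $\kappa$ and $P_\rho$ are smooth and strictly positive, including at $z=0$ and $z=1$.

If $(\rho,z)$ depends on a parameter $\theta$, then

$$
\partial_\theta(\kappa\nabla z)=\nabla(\kappa\,\partial_\theta z)+\kappa_\rho(\partial_\theta\rho\,\nabla z-\partial_\theta z\,\nabla\rho). \tag{5}
$$

No term with $\kappa_z$ remains outside the gradient.

### 2.2 Elliptic estimates

We use the classical $L^r$ theory of strongly elliptic Dirichlet problems [14]. We also use the Stokes estimate [15, Chapter IV]: for $k=0,1$, $1<r<\infty$ and $\varphi|_{\partial\Omega}=0$,

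$$
\mu\|\varphi\|_{k+1,r}+\|\varpi-\bar\varpi\|_{k,r}\le C_{\Omega,r}\big(\|\mu\Delta\varphi-\nabla\varpi\|_{k-1,r}+\mu\|\operatorname{div}\varphi\|_{k,r}\big). \tag{6}
$$

The Stokes problem is uniquely solvable in these spaces for every prescribed divergence of mean zero.

From now on $\lambda=1+\nu$, and $L^{-1}$ is taken with zero Dirichlet data.

**Lemma 3.** *The following hold, with constants independent of $\nu$.*

*(a) If $\varphi|_{\partial\Omega}=0$, then $\mu\|\varphi\|_{2,r}+\nu\|\operatorname{div}\varphi\|_{1,r}\le C_{\Omega,r}\|L\varphi\|_r$.*

*(b) Let $\bar f=0$, $w=L^{-1}\nabla f$ and $\pi=f-\nu\operatorname{div}w$. Then, for $k=0,1$,*

$$\|w\|_{k+1,r}+\|\pi\|_{k,r}\le C\lambda^{-1}\|f\|_{k,r}.$$

*(c) For the same $w$ and $0<\ell\le1/2$,*

$$\|\nabla w\|_\infty\le C|\log\ell|\,\|\operatorname{div}w\|_\infty+C\ell^{1-N/q}\|\nabla\operatorname{div}w\|_q .$$

*(d) Let $\mathcal T=\operatorname{div}L^{-1}\nabla$ act on $W^{1,q}$ modulo constants. For each $\nu_1$ there are $C,b_1>0$ such that $\|e^{-t\mathcal T}\|\le Ce^{-b_1t}$ for $0\le\nu\le\nu_1$.*

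*Proof.* (a), (b). Apply (6) to $(\varphi,-\nu\operatorname{div}\varphi)$ and to $(w,\pi)$, noting that $\mu\Delta w=\nabla\pi$ and $\operatorname{div}w=(f-\pi)/\nu$. If $\nu/\mu$ is large, the terms $\mu\|\operatorname{div}\varphi\|_{1,r}$ and $(\mu/\nu)\|\pi\|_{k,r}$ are absorbed. For bounded $\nu/\mu$, use the Lamé estimates, which are uniform by compactness.

(c) Let $Sf$ be the Stokes velocity with zero force and divergence $f-\bar f$. Then $w=Sg$ with $g=\operatorname{div}w$. Normalise $\|g\|_\infty=1$ and fix $x_0\in\Omega$. The Gagliardo–Nirenberg inequality gives, for every $d>0$,

$$
\|\nabla\varphi\|_\infty\le C\big(d^{-N/q}\|\nabla\varphi\|_q+d^{1-N/q}\|\varphi\|_{2,q}\big). \tag{7}
$$

Take a smooth dyadic partition of unity $\chi_0,\dots,\chi_n$ on $\Omega$, with $n\le C|\log\ell|$. Here $\chi_0$ is supported in $B(x_0,2\ell)$ and $|\nabla\chi_0|\le C/\ell$. For $j\ge1$, $\chi_j$ is supported in $\{d_j\le|x-x_0|\le4d_j\}$, where $d_j=2^{j-1}\ell\le C$.

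By (6), and (7) with $d=\ell$,

$$\|\nabla S(\chi_0g)\|_\infty\le C+C\ell^{1-N/q}\|\nabla g\|_q .$$

For $j\ge1$, let $d=d_j$ and $\varphi=S(\chi_jg)$, with pressure $\varpi$ of mean zero. By (6), $\|\nabla\varphi\|_r+\|\varpi\|_r\le C_rd^{N/r}$ for all $1<r<\infty$. Sobolev's inequality with $1/r=1/q+1/N$ gives $\|\varphi\|_q\le Cd^{1+N/q}$.

Let $\psi$ be a standard cutoff supported in $B(x_0,d)$ and equal to $1$ near $x_0$. On this ball, $\operatorname{div}\varphi$ is a constant of modulus at most $1$. Applying (6) to $(\psi\varphi,\psi\varpi)$ gives $\|\psi\varphi\|_{2,q}\le Cd^{N/q-1}$. Also $\|\nabla(\psi\varphi)\|_q\le Cd^{N/q}$. So (7) gives $|\nabla\varphi(x_0)|\le C$. Summing over $j$ proves (c).

(d) The operator $\mathcal T$ is bounded. Consider $(\zeta+\mathcal T)f=g$, with $f,g$ of mean zero and $\operatorname{Re}\zeta\ge0$. Put $\varphi=L^{-1}\nabla f$.

For $\zeta=0$ the equation is the Stokes problem $\mu\Delta\varphi=\nabla(f-\nu g)$, $\operatorname{div}\varphi=g$. For $\zeta\ne0$ it is equivalent to

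$$
\mu\Delta\varphi+(\nu+\zeta^{-1})\nabla\operatorname{div}\varphi=\zeta^{-1}\nabla g,\qquad f=\zeta^{-1}(g-\operatorname{div}\varphi).
$$

This system is strongly elliptic and coercive, since $\operatorname{Re}\zeta^{-1}\ge0$. In both cases there is a unique solution $\varphi\in W^{2,q}\cap W_0^{1,q}$.

Thus the compact spectrum of $\mathcal T$ lies in $\{\operatorname{Re}\zeta>0\}$, which gives exponential decay. The constants are uniform on $[0,\nu_1]$ because $\mathcal T$ is norm-continuous in $\nu$. ∎

## 3. Estimates uniform in the bulk viscosity

In Sections 3 and 4 we consider a regular solution on $[0,T]$, with $r\ge q$. Its data satisfy (H1), and also (H3) if $N=3$. We exclude the equilibrium case $E_0=0$.

Constants $c,C>0$ depend only on $\Omega,q,m_1,m_2,\mu,M$. For $K\ge1$, the symbol $C_K$ denotes a constant **of the form $CK^n$**, with $n$ depending only on $N$ and $q$. Time integrals are over $(0,T)$ unless indicated otherwise.

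Set

$$
\delta=E_0/\lambda,\qquad \alpha=1+\mathcal Q(u_0),\qquad \tau=\min(t,1).
$$

Then $E_0\le C$ and $\alpha\le C\lambda$. If $N=3$, then $\alpha\le C$. Define

$$
\sigma=\log(\rho/\bar\rho),\qquad w=L^{-1}\nabla P,\qquad v=u-w,
$$

so that $Lv=\rho\dot u$, and put

$$
y=\|\nabla\sigma\|_q,\qquad Z=\|\nabla z\|_4,\qquad G=\|Lv\|_4 .
$$

Let $(\bar\rho,z_*)$ correspond to $(\bar\rho_1,\bar\rho_2)$. Then $\bar P=P(\bar\rho,z_*)$.

**Proposition 4.** *For a suitable $c_0$ there are $\delta_0,n_0,\beta_0>0$, independent of $\nu$, $K$ and $T$, with the following property. Suppose that*

$$
\rho_-\le\rho\le\rho_+\ \text{ and }\ y\le K\ \text{ on }[0,T],\qquad \delta\le\delta_0K^{-n_0}. \tag{8}
$$

*Then*

$$
E(t)\le CE_0e^{-8\beta_0t/\lambda},\qquad \int e^{\beta_0t/\lambda}\|\nabla u\|\,dt\le CE_0^{1/2}, \tag{9}
$$

$$
\int e^{\beta_0t/\lambda}Z\,dt\le C_KE_0^{1/8},\qquad \int e^{\beta_0t/\lambda}G\,dt\le C\alpha, \tag{10}
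$$

$$
\int\|\nabla v\|_\infty dt\le C(1+\log\alpha)^{1/2},\qquad \int\|\operatorname{div}v\|_\infty dt\le C\delta^{1/14}. \tag{11}
$$

The proof takes five steps.

### Step 1. Decay of the energy

The density bounds give

$$\|u\|^2+\|\rho-\bar\rho\|^2+\|z-z_*\|^2+\|P-\bar P\|^2\le CE.$$

Test the species equations with $m_i^{-1}\log(\rho_i/\bar\rho_i)$ and the momentum equation with $u$. This gives $E'+\mathcal D=0$, where

$$
\mathcal D=\mathcal Q(u)+\int_\Omega\kappa\Big(\frac1{m_1z}+\frac1{m_2(1-z)}\Big)|\nabla z|^2 .
$$

We claim that

$$
E\le C(\mathcal D+\|\rho-\bar\rho\|^2). \tag{12}
$$

Let $k=s(\rho,z)^{m_1}$ and $k_0=s(\bar\rho,\bar z)^{m_1}$. The mean $\bar\rho_1$ minimises $\int\phi(\rho_1|\cdot)$ over constants, and

$$
\phi(zk|\bar zk_0)=k\,\phi(z|\bar z)+z\,\phi(k|k_0)+(z-\bar z)(k-k_0).
$$

The first term is controlled by the logarithmic Sobolev inequality $\int\phi(z|\bar z)\le C\int|\nabla z|^2/z$ on $\Omega$ [16]. The other two are bounded by $C(|\rho-\bar\rho|^2+|z-\bar z|^2)$. The same argument with $1-z$ treats $\rho_2$. Poincaré's inequality now gives (12).

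Let $B=\mathcal B(\rho-\bar\rho)$, where $\mathcal B$ is Bogovskii's operator [15, Chapter III]. Then $B\in H_0^1$, $\operatorname{div}B=\rho-\bar\rho$ and $\|B\|_{1,2}\le C\|\rho-\bar\rho\|$. Since $\rho_t=-\operatorname{div}(\rho u)$, also $\|B_t\|\le C\|\rho u\|$. We have

$$
\frac d{dt}\int\rho u\cdot B=\int\rho u\cdot B_t+\int(\rho u\otimes u-\mu\nabla u):\nabla B+\int(P-\nu\operatorname{div}u)(\rho-\bar\rho).
$$

In the last integral, subtract the constant $P(\bar\rho,\bar z)$ and use $P_\rho\ge c$. Since $\|\nabla B\|\le C$ and $\nu^2\|\operatorname{div}u\|^2\le\lambda\mathcal D$, the right side is at least $c\|\rho-\bar\rho\|^2-C\lambda\mathcal D$.

For a small fixed $\eta>0$, the functional $F=E-\eta\lambda^{-1}\int\rho u\cdot B$ is comparable to $E$. By (12), it satisfies $F'+\gamma_0\lambda^{-1}F+\mathcal D/4\le0$ for some $\gamma_0>0$. Hence

$$
\sup_te^{\gamma_0t/\lambda}E+\int e^{\gamma_0t/\lambda}\mathcal D\,dt\le CE_0. \tag{13}
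$$

Let $0<\gamma\le\gamma_0/2$. It will be taken small in Steps 2 and 3, independently of $K$ and $\nu$. Put $\beta_0=\gamma/4$ and

$$
\omega(t)=\big(e^{-\gamma t}+\lambda^{-1}e^{-\gamma t/\lambda}\big)^{-1}.
$$

Then $\omega(0)\le1$ and

$$
0\le\omega'\le\gamma\omega,\qquad \tfrac12e^{\gamma t/\lambda}\le\omega\le\lambda e^{\gamma t/\lambda},\qquad
\int_0^\infty\frac{e^{2\beta_0t/\lambda}}{\tau^{3/4}\,\omega}\,dt\le C. \tag{14}
$$

### Step 2. First derivatives of the velocity

Since $P$ is bounded, Lemma 3(b) gives

$$
\|w\|_{1,2}\le C\lambda^{-1}E^{1/2},\qquad \|w\|_{1,6}\le C\lambda^{-1}E^{1/6},\qquad
\mathcal Q(w)=\int(P-\bar P)\operatorname{div}w\le C\lambda^{-1}E. \tag{15}
$$

We have $P_t=-\operatorname{div}V$ with $V=Pu-(m_1^{-1}-m_2^{-1})J$ and $V\cdot n=0$ on $\partial\Omega$. For $f\in L^2$ it follows that

$$\int w_t\cdot f=-\int V\cdot\nabla\operatorname{div}L^{-1}f.$$

So Lemma 3(a) gives $\|w_t\|\le C\lambda^{-1}\mathcal D^{1/2}$.

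Let $H=\|w_t\|^2+\|u\cdot\nabla w\|^2+\|w\cdot\nabla v\|^2$. Then $H\le C\lambda^{-2}(\mathcal D+\lambda^{-2}E)$, and (13) and (14) give

$$
\int\omega H\,dt\le C\delta. \tag{16}
$$

The equation for $v$ is

$$
\rho(v_t+u\cdot\nabla v)-Lv=-\rho(w_t+u\cdot\nabla w). \tag{17}
$$

Put $A=\mathcal Q(v)$. Testing with $v$ gives $\frac d{dt}\|\sqrt\rho\,v\|^2+A\le CH$. Integrate this directly, and also with the weight $\omega$. For small $\gamma$, Poincaré's inequality absorbs the term containing $\omega'$. Using also (13)–(16), we get

$$
\int A\,dt\le I_0:=2\rho_+\|u_0\|^2+C\delta,\qquad \int\omega(A+\|\nabla u\|^2)\,dt\le CE_0. \tag{18}
$$

Together with (13) and (14), this proves (9).

Next, move the convection term in (17) to the right, divide by $\sqrt\rho$, and take squared $L^2$ norms:

$$
A'+\|\sqrt\rho\,v_t\|^2+\rho_+^{-1}\|Lv\|^2\le2\rho_+\|v\cdot\nabla v\|^2+CH .
$$

If $N=2$, then $\|v\|\le C$ and

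$$\|v\cdot\nabla v\|^2\le C\|v\|\,\|\nabla v\|^2\|v\|_{2,2}\le CA\|Lv\|.$$

If $N=3$, then

$$\|v\cdot\nabla v\|^2\le C_\Omega\|\nabla v\|^3\|v\|_{2,2}\le C_\Omega\mu^{-5/2}A^{3/2}\|Lv\|.$$

Young's inequality gives

$$
A'+c(\|v_t\|^2+\|v\|_{2,2}^2)\le\Lambda A^N+CH, \tag{19}
$$

where $\Lambda=C$ if $N=2$, and $\Lambda=C_1(\Omega)\rho_+^3\mu^{-5}$ if $N=3$.

Let $N=3$. The function $A^*(t)=\sup_{[0,t]}A$ satisfies $A^*\le A_0+\Lambda I_0(A^*)^2$, where $A_0=2\mathcal Q(u_0)+C\delta\ge A(0)$. Choose $c_0=(512\,C_1m^4)^{-1}$. By (H3),

$$\Lambda I_0A_0\le\tfrac18+C\delta<\tfrac14$$

when $\delta_0$ is small. Continuity then gives $A^*\le2A_0\le C$.

Thus $\int A^{N-1}dt\le C$ in both dimensions. Multiply (19) by $\tau^j\omega$, and use (16), (18) and Gronwall's lemma. For $j=0,1$ we obtain

$$
\sup_t\tau^j\omega A+\int\tau^j\omega\big(\|u_t\|^2+\|v\|_{2,2}^2\big)dt\le C\alpha^{1-j}. \tag{20}
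$$

In particular $\tau\|\nabla u\|^2\le C$, and $\|\nabla u\|\le C$ if $N=3$. In both dimensions $\|u\|_4^2\le C\|\nabla u\|$.

Interpolating $L^4$ and $L^{2q/(q-2)}$ between $L^2$ and $H^1$ now gives, for every $\eta>0$,

$$
\begin{aligned}
\int(|u|^2+|\nabla u|)|f|^2&\le\eta\|f\|_{1,2}^2+C_\eta\|\nabla u\|^2\|f\|^2,\\
\int|\nabla\rho|^2|f|^2&\le\eta\|f\|_{1,2}^2+C_\eta K^{2q/(q-N)}\|f\|^2 .
\end{aligned}\tag{21}
$$

### Step 3. The composition

For $\xi\in[0,1]$ put

$$
\Phi(t,\xi)=\int_\Omega\int_\xi^z(\zeta-\xi)R_z(\rho,\zeta)\,d\zeta\,dx
=\int_\Omega\Big((z-\xi)\rho_1-\int_\xi^zR(\rho,\zeta)\,d\zeta\Big)dx .
$$

This is comparable to $\|z-\xi\|^2$. Its minimiser $\xi(t)$ is determined by $\int R(\rho,\xi)=\int\rho_1$, and is Lipschitz in $t$ because $R_z\ge c$.

Write $\Phi(t)=\Phi(t,\xi(t))$. Comparison with $\xi=\bar z$ and $\xi=z_*$ gives $\Phi\le C\|\nabla z\|^2$ and $\Phi(0)\le CE_0$. Moreover,

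$$
\Phi'=\int(\rho_1u-J)\cdot\nabla z-\int_\Omega\rho_t\int_\xi^zR_\rho\,d\zeta\,dx
\le-c\|\nabla z\|^2+C_K\|\nabla u\|^2,
$$

since $\|\rho_t\|\le CK\|\nabla u\|$. For small $\gamma$, multiplying by $\omega$ and using (18) gives

$$
\int\omega\|J\|^2dt\le C_KE_0. \tag{22}
$$

Now test (5), with $\theta=t$, against $J$:

$$
\frac12\frac d{dt}\|J\|^2=-\int\kappa z_t\operatorname{div}J+\int\kappa_\rho J\cdot(\rho_t\nabla z-z_t\nabla\rho).
$$

To justify this, let $\mathcal V=\{\psi\in H^1:\psi\cdot n=0\}$. Then $J\in L^2\mathcal V$. Smooth approximation of $(\rho,z)$ in (5) gives $J_t\in L^2\mathcal V'$, so the Lions–Magenes lemma applies.

Put $I=\int(|u|^2+|\nabla u|+|\nabla\rho|^2)|J|^2$. Using (4) and $|\rho_t|\le C(|u|^2+|\nabla\rho|^2+|\nabla u|)$, we get

$$
\frac d{dt}\|J\|^2+c\|z_t\|^2\le C(\|\nabla u\|^2+I).
$$

We have $J\cdot n=0$ and $|\operatorname{curl}J|\le C|\nabla\rho||J|$. The div–curl inequality and (4) therefore give

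$$
\|J\|_{1,2}^2\le C(\|z_t\|^2+\|\nabla u\|^2+\|J\|^2+I).
$$

Combining these with (21),

$$
\frac d{dt}\|J\|^2+c(\|z_t\|^2+\|J\|_{1,2}^2)\le C\|\nabla u\|^2\|J\|^2+C_K\|J\|^2+C\|\nabla u\|^2 .
$$

Multiply by $\tau^j\omega$. Apply Gronwall's lemma to the first term on the right, and bound the remaining terms by (18) and (22). This keeps the dependence on $K$ polynomial. For $j=0,1$ we obtain

$$
\sup_t\tau^j\omega\|J\|^2+\int\tau^j\omega\big(\|z_t\|^2+\|J\|_{1,2}^2\big)dt\le C_KE_0^{\,j}. \tag{23}
$$

Consequently,

$$
\sup_t\|\nabla P\|\le C_K,\qquad \sup_t\|w\|_{2,2}\le C_K\lambda^{-1},\qquad \int\tau\omega\|P_t\|^2dt\le C_KE_0. \tag{24}
$$

Since $Z\le C\|J\|^{1/4}\|J\|_{1,2}^{3/4}$, (22) and (23) give $\int\omega Z^2dt\le C_KE_0^{1/4}$. With (14), this proves the first bound in (10).

### Step 4. The time derivative of the velocity

Write the momentum equation as $\rho u_t-Lu=f$, with $f=-\rho u\cdot\nabla u-\nabla P$. For a regular solution, $\rho_t\in L^\infty L^3$ and $f_t\in L^2H^{-1}$. Testing difference quotients in time gives $u_t\in L^2_{\rm loc}((0,T];H_0^1)$.

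We may therefore differentiate the equation and test with $u_t$. Using $\rho_t=-\operatorname{div}(\rho u)$, we find

$$
\begin{aligned}
\frac12\frac d{dt}\|\sqrt\rho\,u_t\|^2+\mathcal Q(u_t)={}&-\int\rho\,(2u\cdot\nabla u_t+u_t\cdot\nabla u)\cdot u_t\\
&-\int\rho u\cdot\nabla\big((u\cdot\nabla u)\cdot u_t\big)+\int P_t\operatorname{div}u_t .
\end{aligned}
$$

The first integral is controlled by (21). The last is at most $\frac12\mathcal Q(u_t)+C\lambda^{-1}\|P_t\|^2$. The middle one is at most

$$
C\int\Big((|u||\nabla u|^2+|u|^2|\nabla^2u|)|u_t|+|u|^2|\nabla u||\nabla u_t|\Big)
\le C\|\nabla u\|\,\|u\|_{2,2}\big(\|\nabla u_t\|+\|\nabla u\|\,\|u_t\|\big).
$$

For $N=3$ this follows from $H^1\subset L^6$ and $\|\nabla u\|\le C$. For $N=2$ it follows from $\|f\|_4^2\le C\|f\|\,\|f\|_{1,2}$ and the bounds

$$\|u\|_4\le C\|\nabla u\|^{1/2},\qquad \|u\|_8^2\le C\|\nabla u\|^{3/2},\qquad \|u\|_\infty^2\le C\|u\|_{2,2},$$

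which use $\|u\|\le C$. Hence, by (24),

$$
\frac d{dt}\|\sqrt\rho\,u_t\|^2+c\|\nabla u_t\|^2\le C\|\nabla u\|^2\big(\|u_t\|^2+\|v\|_{2,2}^2+C_K\lambda^{-2}\big)+C\lambda^{-1}\|P_t\|^2 .
$$

Multiply by $\tau^{j+1}\omega$ and integrate. There is no initial term, because $\liminf_{t\to0}t\|u_t\|^2=0$. Using $\tau\|\nabla u\|^2\le C$, (18), (20) and (24), we get for $j=0,1$

$$
\sup_t\tau^{j+1}\omega\|u_t\|^2+\int\tau^{j+1}\omega\|\nabla u_t\|^2dt\le C\alpha^{1-j}+C_K\delta\le C\alpha^{1-j}. \tag{25}
$$

The last inequality holds once $\delta_0$ and $n_0$ are chosen so that (8) implies $C_K\delta^{1/2}\le1$ for the finitely many constants $C_K$ in this proof.

### Step 5. Lipschitz bounds

We have

$$
G\le C\|u_t\|^{1/4}\|\nabla u_t\|^{3/4}+C\|v\|_{2,2}^2+C\|w\|_{1,6}^2 .
$$

By Hölder's inequality and (14),

$$
\int e^{\beta_0t/\lambda}\|u_t\|^{1/4}\|\nabla u_t\|^{3/4}dt
\le C\Big(\int\omega\|u_t\|^2dt\Big)^{1/8}\Big(\int\tau\omega\|\nabla u_t\|^2dt\Big)^{3/8}.
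$$

So (13), (15), and (20) and (25) with $j=0$, give the second bound in (10). The same calculation with $j=1$ gives $\int_{t\ge1}G\,dt\le C$.

By (14) and (18), $\int\|\operatorname{div}v\|\,dt\le C\delta^{1/2}$. By Lemma 3(a), $\int\|\operatorname{div}v\|_{1,4}\,dt\le C\alpha/\lambda\le C$. The inequality $\|f\|_\infty\le C\|f\|^{1/7}\|f\|_{1,4}^{6/7}$ gives the second bound in (11).

Since $\|\nabla v\|_\infty\le CG$, the first bound in (11) remains to be proved only for $N=2$ and $t\le1$. (All integrals below are cut off at $T$.) In two dimensions,

$$
G^2\le C\|u_t\|\,\|\nabla u_t\|+C\|\nabla u\|\,\|u\|_{2,2}^2,\qquad
\|\nabla v\|_\infty\le C\|\nabla v\|^{1/3}G^{2/3}.
$$

Using $t\|\nabla u\|^2\le C$, (18), (24), and (20) and (25) with $j=1$, we get

$$\int_0^1t^{3/2}G^2dt\le C+C_K\delta^{1/2}\le C.$$

Hölder's inequality then gives $\int_0^1t\|\nabla v\|_\infty^2dt\le C$. With $t_1=\alpha^{-4}$, it follows that

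$$\int_{t_1}^1\|\nabla v\|_\infty dt\le C(\log\alpha)^{1/2}.$$

On the remaining interval,

$$
\int_0^{t_1}\|\nabla v\|_\infty dt\le C\Big(\int_0^{t_1}\|\nabla v\|\,dt\Big)^{1/3}\Big(\int G\,dt\Big)^{2/3}\le Ct_1^{1/6}\alpha^{2/3}=C .
$$

This proves Proposition 4. ∎

## 4. Control of the density

**Proposition 5.** *There are $\varepsilon,\beta>0$, with the dependence stated in Theorem 1, such that (H2) implies (8) and $y\le Ke^{-\beta t/\lambda}$ on $[0,T]$. The number $K$ is bounded in terms of $\Omega,q,m_1,m_2,\mu,M$ and $\alpha$.*

We use a continuity argument in two regimes. In each, we assume $\rho_-\le\rho\le\rho_+$ together with a decaying bound for $y$, and improve both bounds strictly. They hold strictly at $t=0$, and $\rho\in C([0,T];W^{1,q})$, so they then hold on all of $[0,T]$.

We will use the estimates

$$
\|\nabla P\|_q\le C(y+Z),\qquad \|z-z_*\|_\infty\le C(E^{1/2}+Z). \tag{26}
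$$

### 4.1 Large bulk viscosity

Let $\nu\ge\nu_1\ge1$, and assume $y\le Ke^{-\beta t/\lambda}$, where

$$
K=2\exp\big(C_*(1+\log\alpha)^{1/2}\big),\qquad \beta=\min(\beta_0,c_1/2).
$$

Here $c_1>0$ is a lower bound for $\rho P_\rho$ depending only on $M,m_1,m_2$. The constant $C_*$ is fixed below.

Since $\alpha\le C\lambda$, we have $K^n/\lambda\to0$ as $\nu\to\infty$, for every $n$ and uniformly over the data. Also $\delta\le C/\lambda$. So, once $C_*$ is fixed, we can choose $\nu_1$ such that Proposition 4 applies and every term $C_K/\lambda$ below is as small as we wish.

**Pointwise bounds.** Let $\pi=P-\bar P-\nu\operatorname{div}w$. The equation $\dot\sigma=-\operatorname{div}u$ becomes

$$
\dot\sigma+\nu^{-1}(P-\bar P)=g:=-\operatorname{div}v+\nu^{-1}\pi. \tag{27}
$$

Lemma 3 and (26) give

$$
\|\pi\|_{1,q}\le C\lambda^{-1}(y+Z),\qquad \|\nabla g\|_q\le C\lambda^{-1}G+C\lambda^{-2}(y+Z). \tag{28}
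$$

Thus $\int\|\pi\|_\infty dt\le C_K$. By (11), for large $\nu_1$,

$$\int\|g\|_\infty dt\le C\lambda^{-1/14}+C_K\lambda^{-1}\le\tfrac12 .$$

If $\rho>m\max\rho_0$, then $P>\bar P$. If $\rho<m^{-1}\min\rho_0$, then $P<\bar P$. Integrating (27) along particle paths therefore gives

$$
e^{-1/2}m^{-1}\min\rho_0\le\rho\le e^{1/2}m\max\rho_0 .
$$

This strictly improves the density bounds.

**A bound for $\operatorname{div}w$.** We can write $P-\bar P=k\sigma+O(|z-z_*|)$ with $c\le k\le C$. So (27) gives

$$
\|\sigma(t)\|_\infty\le Ce^{-ct/\lambda}+\int_0^te^{-c(t-t')/\lambda}\big(\|g\|_\infty+C\lambda^{-1}\|z-z_*\|_\infty\big)dt' .
$$

By (9), (10) and (26), $\lambda^{-1}\int\|z-z_*\|_\infty dt\le C+C_K/\lambda\le C$. Hence $\lambda^{-1}\int\|\sigma\|_\infty dt\le C$. Since $\nu\operatorname{div}w=P-\bar P-\pi$, we conclude that

$$
\int\|\operatorname{div}w\|_\infty dt\le C, \tag{29}
$$

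with $C$ independent of $K$.

**The gradient.** Differentiating (27) gives

$$
(\partial_t+u\cdot\nabla)\nabla\sigma+(\nabla u)^{\top}\nabla\sigma+\nu^{-1}\rho P_\rho\nabla\sigma=\nabla g-\nu^{-1}P_z\nabla z .
$$

The $L^q$ transport estimate, valid because $u\in L^1W^{2,q}$, and (28) yield

$$
y'+c_1\lambda^{-1}y\le C(\|\nabla v\|_\infty+\|\nabla w\|_\infty)y+C\lambda^{-2}y+C\lambda^{-1}(G+Z).
$$

Apply Lemma 3(b) and (c), with $\ell^{1-N/q}=\eta/(e+y)$ and $0<\eta<1$:

$$
\|\nabla w\|_\infty\,y\le C_\eta\|\operatorname{div}w\|_\infty\,y\log(e+y)+C\eta\lambda^{-1}(y+Z).
$$

Fix $\eta$ small and take $\nu_1$ large, so that half of the damping absorbs the terms $C\eta\lambda^{-1}y$ and $C\lambda^{-2}y$. Then $Y=e+e^{\beta t/\lambda}y$ satisfies

$$
(\log Y)'\le C\|\operatorname{div}w\|_\infty\log Y+C\|\nabla v\|_\infty+C\lambda^{-1}e^{\beta t/\lambda}(G+Z).
$$

By (10), the integral of the last term is at most $(C\alpha+C_K)/\lambda\le C$. Gronwall's lemma, (11) and (29) give

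$$
\log Y\le C_2(1+\log\alpha)^{1/2},
$$

where $C_2$ does not depend on $C_*$. Choose $C_*=C_2$, and then choose $\nu_1$. We obtain $y\le\frac12Ke^{-\beta t/\lambda}$, which closes the argument.

No smallness of $E_0$ was used in this regime.

### 4.2 Bounded bulk viscosity

Now let $\nu\le\nu_1$, with $\nu_1$ as just fixed. Then $\lambda,\alpha\le C$, and (H2) gives $E_0\le C\varepsilon$.

Put $k_*=\bar\rho P_\rho(\bar\rho,z_*)\in[c,C]$. Let $\theta\in(0,1)$ be the exponent in the inequality $\|f\|_\infty\le C\|f\|^\theta\|f\|_{1,q}^{1-\theta}$. By Lemma 3(d), we can choose $\beta>0$ such that

$$
\|e^{-tk_*\mathcal T}\|\le Ce^{-2\beta t},\qquad \beta/\theta\le\beta_0/(1+\nu_1).
$$

Assume $y\le Ke^{-\beta t}$, with $K$ fixed below. Write $o(1)$ for quantities that tend to $0$ as $\varepsilon\to0$ with $K$ fixed, uniformly in $T$, $\nu$ and the data. Proposition 4 applies for small $\varepsilon$.

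Since $\|u\|_{2,q}\le C(G+y+Z)$, we have $\int\|u\|_{2,q}dt\le C_K$. By (9),

$$
\int e^{\beta t}\|\nabla u\|_\infty dt\le C\Big(\int e^{\beta t/\theta}\|\nabla u\|\,dt\Big)^\theta\Big(\int\|u\|_{2,q}dt\Big)^{1-\theta}=o(1). \tag{30}
$$

As $\dot\sigma=-\operatorname{div}u$, this strictly improves the density bounds.

Let $X(t,\cdot):\Omega\to\Omega$ be the flow of $u$. Differentiating $X_t=u(t,X)$ once and twice gives

$$\|\nabla X-\mathrm{Id}\|_\infty=o(1),\qquad \|\nabla^2X\|_q\le C_K .$$

Write $\tilde f=f\circ X$. By the chain rule,

$$
\|\nabla\tilde\sigma-(\nabla\sigma)\circ X\|_q\le o(1)y,\qquad
\|\nabla^2\tilde u-(\nabla^2u)\circ X\|_q\le o(1)\|u\|_{2,q}+C_K\|\nabla u\|_\infty .
$$

Interpolation gives $\|\rho-\bar\rho\|_\infty=o(1)$. Together with (26), this implies

$$\|\nabla P-k_*\nabla\sigma\|_q\le o(1)y+C_KZ.$$

Since $Lu=Lv+\nabla P$, it follows that

$$
L\tilde u=k_*\nabla\tilde\sigma+e_1,\qquad \tilde\sigma_t+\operatorname{div}\tilde u=e_2,
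$$

where

$$
\|e_1\|_q+\|\nabla e_2\|_q\le CG+o(1)y+C_K(Z+\|\nabla u\|_\infty).
$$

Therefore $\tilde\sigma_t+k_*\mathcal T\tilde\sigma=e_2-\operatorname{div}L^{-1}e_1$. Duhamel's formula, (10) and (30) give

$$
e^{\beta t}y(t)\le Cy(0)+C\int_0^te^{-\beta(t-t')}e^{\beta t'}\big(\|e_1\|_q+\|\nabla e_2\|_q\big)dt'\le C_3+o(1),
$$

with $C_3$ independent of $K$. Choose $K=2C_3+2$, and then $\varepsilon$ small. This closes the argument.

Taking the smaller of the two values of $\beta$ proves Proposition 5. ∎

## 5. Global existence

Propositions 4 and 5, with (20) and (23)–(25), bound every norm in (2) for regular solutions. The bounds do not involve the higher norms of the data or lower bounds for the individual species. Estimate (3) follows from Proposition 5, (13)–(15), (20) and (23).

### 5.1 Regular data

Suppose that the regular solution of Theorem A has a finite maximal existence time $T_*$. Put $t_0=T_*/2$. In this subsection constants may depend on $\nu$, $T_*$ and the data.

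**The velocity is bounded in $H^2$.** We have

$$\|u\|_{2,2}\le C\big(\|u_t\|+\|\nabla P\|+\|\nabla u\|^{3/2}\|u\|_{2,2}^{1/2}\big).$$

By (20), (24) and (25), $u\in L^\infty(t_0,T_*;H^2)$.

**Both species stay positive.** The function $h$ satisfies

$$
\dot h+\Big(\frac1{m_2}-\frac1{m_1}\Big)\operatorname{div}u
=\frac{\Sigma}{m_1m_2\rho_1\rho_2}\operatorname{div}\Big(\frac{\rho_1\rho_2}{P\rho}\nabla h\Big),\qquad \partial_nh=0 .
$$

The weak maximum principle on each $[0,T]$ with $T<T_*$ gives

$$\|h(t)\|_\infty\le\|h_0\|_\infty+C\int_0^t\|\operatorname{div}u\|_\infty\,dt'\le C.$$

Hence $\rho_1,\rho_2\ge c$ on $[0,T_*)$.

**The coefficients are Hölder continuous.** The bounds $\rho\in L^\infty W^{1,q}$ and $\rho_t\in L^\infty L^2$ make $\rho$ Hölder continuous. Moreover,

$$
\partial_t\rho_1=\operatorname{div}(a_1\nabla\rho_1+F_1),\qquad
a_1=\frac{\rho_2/m_1+\rho_1/m_2}{P\rho},\qquad F_1=-\frac{\rho_1\nabla\rho}{m_2P\rho}-\rho_1u,
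$$

and the total flux has zero normal component. Here $c\le a_1\le C$, and $F_1\in L^\infty L^q$ with $q>N$.

By the De Giorgi–Nash theorem [17, Chapter III, §10], bounded weak solutions of such equations are uniformly Hölder continuous away from the initial time. At the boundary one flattens and reflects evenly. So $\rho$ and $z$ are Hölder continuous on $[t_0,T_*]\times\overline\Omega$.

Operators with continuous coefficients of the form $\rho^{-1}L$ (Dirichlet condition) and $(\kappa/a)\Delta$ (Neumann condition) have maximal $L^p$–$L^\ell$ regularity for $1<p,\ell<\infty$ [18]. This means that the $\mathbb E_{p,\ell}(t_0,t)$ norm of a solution is bounded by the trace norm at $t_0$ and the $L^pL^\ell$ norm of the source, uniformly in $t<T_*$.

**Higher regularity.** We claim that, for $\ell\in\{q,r\}$ and on $(t_0,T_*)$,

$$
\nabla\rho\in L^\infty L^\ell\ \text{ and }\ \operatorname{div}u\in L^pL^\ell\quad\Longrightarrow\quad z\in\mathbb E_{p,\ell}. \tag{31}
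$$

Indeed,

$$
z_t-\frac\kappa a\Delta z=-u\cdot\nabla z+\frac1a\big(\kappa_z|\nabla z|^2+\kappa_\rho\nabla\rho\cdot\nabla z-b\operatorname{div}u\big).
$$

For every $\eta>0$,

$$\|\nabla z\|_\infty+\|\nabla z\|_{2\ell}^2\le\eta\|z\|_{2,\ell}+C_\eta .$$

For the first term this is interpolation. For the second, use the Hölder bound to write $z=z_1+z_2$, with $\|z_1\|_\infty$ small and $z_2$ bounded in $C^2$. Then apply $\|\nabla z_1\|_{2\ell}^2\le C\|z_1\|_\infty\|z_1\|_{2,\ell}$. Maximal regularity and absorption prove (31).

Apply (31) first with $\ell=q$. This gives $\nabla z\in L^pL^\infty$.

Since $\nabla u\in L^1L^\infty$, the continuity equation gives

$$\|\nabla\rho(t)\|_r\le C+C\|u\|_{\mathbb E_{p,r}(t_0,t)}.$$

Since $u$ is bounded, $\|u\cdot\nabla u\|_r\le\eta\|u\|_{2,r}+C_\eta$. Maximal regularity for the momentum equation therefore gives

$$
\|u\|_{\mathbb E_{p,r}(t_0,t)}^p\le C+C\int_{t_0}^t\|\nabla\rho\|_r^p\,dt' .
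$$

By Gronwall's lemma, $u\in\mathbb E_{p,r}(t_0,T_*)$ and $\nabla\rho\in L^\infty L^r$.

Now apply (31) with $\ell=r$. Since $z$ stays away from $0$ and $1$, we get $h\in\mathbb E_{p,r}(t_0,T_*)$.

By the trace theorem, the states at times $t<T_*$ are regular data with uniform bounds. Theorem A, applied at a time close to $T_*$, extends the solution beyond $T_*$. This contradiction shows that $T_*=\infty$.

### 5.2 General data

Replace $c_0$ by $c_0/2$, $\varepsilon(M)$ by $\varepsilon(2M)/2$, and $\beta(M)$ by $\beta(2M)$. Let the data satisfy the hypotheses of Theorem 1, and let $z_0\in H^1$ be their composition variable.

Choose smooth $\rho_0^k\to\rho_0$ in $W^{1,q}$, and $u_0^k\in C_c^\infty$ with $u_0^k\to u_0$ in $H^1$. Using the Neumann heat semigroup, put

$$
z_0^k=\frac1k+\Big(1-\frac2k\Big)e^{\Delta/k}z_0 .
$$

Then $z_0^k\to z_0$ in $H^1$, and $1/k\le z_0^k\le1-1/k$.

These data are regular with $p=r=6$, and their energies converge to $E_0$. For large $k$ they satisfy the hypotheses used above, with $2M$ in place of $M$. So they generate global solutions that satisfy (2) and (3) uniformly in $k$.

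By the Aubin–Lions lemma, along a subsequence and on every finite interval, $\rho_i^k\to\rho_i$ in $C([0,T];L^2)$ and $u^k\to u$ in $C([0,T];L^2)\cap L^2H^1$. The derivatives in (2) converge weakly, and $J^k$ converges weakly in $L^2H^1$.

The coefficients of $\nabla\rho_i^k$ in $J^k$ converge boundedly almost everywhere, so the limit of $J^k$ is $J$. Hence the equations, the boundary conditions and the initial conditions pass to the limit. The density bounds, (2) and (3) follow by lower semicontinuity.

## 6. Uniqueness

Let $(\rho_i,u)$ and $(\rho_i^\sharp,u^\sharp)$ be strong solutions on $[0,T]$ with the same data. Write $\hat f=f-f^\sharp$. Constants may now depend on both solutions. We estimate $\hat\rho$ and $\hat u$ in $L^2$, and $\hat\rho_1$ in the dual of $H^1$.

**Total density.** We have $\hat\rho_t+\operatorname{div}(\hat\rho u)=-\operatorname{div}(\rho^\sharp\hat u)$. The right side has $L^2$ norm at most $C\|\nabla\hat u\|$, because $q>N$. Hence

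$$
\|\hat\rho(t)\|^2\le Ct\int_0^t\|\nabla\hat u\|^2dt'. \tag{32}
$$

**Velocity.** With $\dot u^\sharp=u_t^\sharp+u^\sharp\cdot\nabla u^\sharp$,

$$
\rho(\hat u_t+u\cdot\nabla\hat u)-L\hat u=-\nabla\hat P-\hat\rho\,\dot u^\sharp-\rho\,\hat u\cdot\nabla u^\sharp .
$$

Testing with $\hat u$ gives

$$
\frac d{dt}\|\sqrt\rho\,\hat u\|^2+\mu\|\nabla\hat u\|^2\le C\|\hat\rho_1\|^2+C(1+\|\dot u^\sharp\|_3^2)\|\hat\rho\|^2+C\|\nabla u^\sharp\|_\infty\|\hat u\|^2. \tag{33}
$$

By (2), $t\|\dot u^\sharp\|_3^2$ is integrable in time.

**Composition.** The function $\hat\rho_1$ has mean zero. Let $-\Delta\psi=\hat\rho_1$, with $\partial_n\psi=0$ and $\bar\psi=0$. Then $\|\psi\|_{2,2}\le C\|\hat\rho_1\|$, and

$$
\frac12\frac d{dt}\|\nabla\psi\|^2=\int(\hat\rho_1u+\rho_1^\sharp\hat u-\hat J)\cdot\nabla\psi .
$$

Integrate (5) along the segment from $(\rho^\sharp,z^\sharp)$ to $(\rho,z)$. This gives $\hat J=\nabla(\kappa_0\hat z)+\mathcal R$, with $c\le\kappa_0\le C$ and

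$$
|\mathcal R|\le C|\hat\rho|\big(|\nabla z|+|\nabla z^\sharp|\big)+C|\hat z|\big(|\nabla\rho|+|\nabla\rho^\sharp|\big).
$$

Since $R_z\ge c$, we have $\hat z=k\hat\rho_1+O(|\hat\rho|)$ with $c\le k\le C$. Therefore

$$
-\int\nabla(\kappa_0\hat z)\cdot\nabla\psi=-\int\kappa_0\hat z\hat\rho_1\le-c\|\hat\rho_1\|^2+C\|\hat\rho\|^2 .
$$

For the other terms use Hölder's inequality, together with

$$
\|\nabla\psi\|_6\le C\|\hat\rho_1\|,\qquad \|\nabla\psi\|_3+\|\nabla\psi\|_{2q/(q-2)}\le\eta\|\hat\rho_1\|+C_\eta\|\nabla\psi\| .
$$

We obtain

$$
\frac d{dt}\|\nabla\psi\|^2+c\|\hat\rho_1\|^2\le C\big(1+\|\nabla z\|_3^2+\|\nabla z^\sharp\|_3^2\big)\big(\|\hat\rho\|^2+\|\hat u\|^2+\|\nabla\psi\|^2\big). \tag{34}
$$

The first factor on the right is integrable in time, because $J,J^\sharp\in L^2H^1$.

For a large constant $C_4$, put

$$
W=\|\sqrt\rho\,\hat u\|^2+C_4\|\nabla\psi\|^2+\mu\int_0^t\|\nabla\hat u\|^2dt' .
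$$

Then (32)–(34) give $W'\le fW$ with $f\in L^1(0,T)$. Since $W(0)=0$, we have $W\equiv0$, and the two solutions coincide. This completes the proof of Theorem 1. ∎
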